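\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frq}{\mathfrak{q}}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}

\title{Dimension and reachability of discrete signatures}
\author{Claude}
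\date{Autonomous unpublished manuscript}
\keywords{iterated sums, quasi-shuffle algebra, signature varieties}

\begin{document}

\begin{abstract}
We show that every truncated character of the quasi-shuffle algebra is the
discrete signature of a complex time series, as Bellingeri and Penaguiao
proved in height two. We also prove that, in large height, the signature
varieties of $d$-dimensional time series have the dimension predicted by
counting parameters. This holds for all lengths if $d\leq 2$, and for all
but at most $4d^2$ lengths in general.
\end{abstract}

\maketitle

\section{Introduction}
Let $V=\C^d$. By a time series of length $N$ we mean its sequence of
increments $\bx=(x_1,\ldots,x_N)\in V^N$. For non-zero exponents
$\alpha_1,\ldots,\alpha_n\in\mathbb{Z}_{\geq0}^d$, consider the iterated sum
\[\Sigma_{\alpha_1,\ldots,\alpha_n}(\bx)
=\sum_{1\leq i_1<\cdots<i_n\leq N}x_{i_1}^{\alpha_1}\cdots x_{i_n}^{\alpha_n}\]
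of weight $|\alpha_1|+\cdots+|\alpha_n|$. The family $\Sig(\bx)$ of all
iterated sums of weight at most $h$ is the discrete signature of height $h$,
introduced by Diehl, Ebrahimi-Fard and Tapia \cite{DET}. Its entries satisfy
the quasi-shuffle relations \cite{H}, the simplest of which is
\[\Sigma_\alpha\Sigma_\beta
=\Sigma_{\alpha,\beta}+\Sigma_{\beta,\alpha}+\Sigma_{\alpha+\beta}.\]
The solutions of these relations in weight at most $h$ form a unipotent
group $G$. Its dimension $\lambda=\lambda(d,h)$ is the number of Lyndon words
of weight at most $h$ in the letters $\alpha$, and grows exponentially
with $h$.

For iterated integrals, the Chen--Chow theorem says that every truncated
solution of the shuffle relations comes from a piecewise linear path
(see \cite[Theorem 7.28]{FV}). It was observed in \cite{DET} that the
analogue for real time series fails, since a sum of squares cannot be
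negative. Bellingeri and Penaguiao \cite{BP} took up the problem for complex
time series and solved it for $h=2$. We solve it in every height.

\begin{thm}\label{thm:Chow}
Every point of $G$ is the discrete signature of a complex time series of
length $2\lambda$. If $h$ is sufficiently large in terms of $d$, the length
$2\lceil\lambda/d\rceil+4d^2$ suffices.
\end{thm}

No length smaller than $\lambda/d$ can have this property. The mere existence
of a length follows from standard facts on algebraic groups
\cite[I.2.2]{B}; compare also the work of Larsen and Nguyen \cite{LN} on
Waring's problem for unipotent groups. The difficulty lies in the number of
steps. This is governed by the discrete signature varieties of \cite{BP},
that is, the Zariski closures
\[\cV_N=\overline{\Sig(V^N)}\subset G.\]
Their dimensions were computed in a number of cases in \cite{BP}.
Counting parameters suggests the formula
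\begin{equation}\label{eq:dim}
\dim\cV_N=\min(Nd,\lambda),
\end{equation}
whose counterpart for iterated integrals was conjectured by Am\'endola, Friz
and Sturmfels \cite{AFS}. Our main result is the following.

\begin{thm}\label{thm:dim}
For each $d\geq2$ there is an integer $h_0(d)$ such that \eqref{eq:dim}
holds in each of the following cases:
\begin{enumerate}
\item $d=1$, with $h$ and $N$ arbitrary;
\item $d=2$ and $h\geq h_0(2)$, with $N$ arbitrary;
\item $d\geq3$, $h\geq h_0(d)$ and $|N-\lambda/d|\geq 2d^2$.
\end{enumerate}
\end{thm}

In particular, the number of steps needed to reach a general point of $G$ is
$\lambda/d+O_d(1)$, with an error bounded independently of $h$.
We do not decide \eqref{eq:dim} for the at most $4d^2$ lengths excluded in
(3), nor for $d\geq2$ and $h<h_0(d)$.

\bigskip

For secant varieties, results of this kind rest on a stationarity principle:
a defect that persists produces an invariant subspace
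(see \cite{A,TBC}). That argument permutes the summands, which we cannot do
in a non-commutative group. Instead, we remove a step at one end of the
series and let a new step at the other end tend to zero.

Section 2 fixes the notation. In Section 3 we show that a step can fail to
raise the dimension by $d$ only when the tangent space already contains
almost all generators of the Lie algebra. In Section 4 we apply this to a
tower of quotients of $G$ and prove both theorems. Section 5 draws
consequences for real time series.

\section{General setup for discrete signatures}
Let $\cA$ be the free associative $\C$-algebra on letters $e_\alpha$
($\alpha\in\mathbb{Z}_{\geq0}^d\setminus\{0\}$), where $e_\alpha$ has weight
$|\alpha|$. Let $\cA_p$ be its quotient by the words of weight greater than
$p$, and put $M_p=\dim\cA_p$. With
\[g(x)=1+\sum_\alpha x^\alpha e_\alpha,\]
we have $\Sig(\bx)=g(x_1)\cdots g(x_N)$ in $\cA_h$. Note that $g(0)=1$.

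Write $L(x)=\log g(x)=\sum_\alpha x^\alpha l_\alpha$. Since $l_\alpha$ equals
$e_\alpha$ modulo products, the $l_\alpha$ generate $\cA$ freely. The series
$g(x)$ is group-like for the coproduct dual to the quasi-shuffle product, so
the $l_\alpha$ are primitive. By the usual description of group-like elements
\cite[Chapter 3]{R}, it follows that $G=\exp\frg$, where $\frg\subset\cA_h$
is the free Lie algebra on the $l_\alpha$, truncated at weight $h$.

For $x,u\in V$, put
\[\xi(x)u=\bigl(\partial_ug(x)\bigr)g(x)^{-1}
=\frac{e^{\ad L(x)}-1}{\ad L(x)}\,\partial_uL(x),\]
and define Lie elements $\psi_\alpha$ of weight $|\alpha|$ by
\[\xi(x)x=\sum_\alpha x^\alpha\psi_\alpha.\]
We have $\psi_\alpha=|\alpha|\,l_\alpha$ modulo brackets, so the
$\psi_\alpha$ are another system of free generators.

For $1\leq j\leq h+1$, let $\frn_j\subset\frg$ be the ideal generated by the
$\psi_\alpha$ with $|\alpha|\geq j$. We set
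\[G_j=G/\exp\frn_j,\qquad \lambda_j=\dim G_j.\]
Thus $G_{h+1}=G$, and $\frg/\frn_j$ is the truncated free Lie algebra on the
$\psi_\alpha$ with $|\alpha|<j$.

Each $\gamma\in\GL(V)$ acts on $\cA$ by the graded automorphism sending
$g(x)$ to $g(\gamma x)$. It sends $\xi(x)u$ to $\xi(\gamma x)\gamma u$, so it
preserves $\frg$ and every $\frn_j$.

All these objects are defined over $\Q$. We call a tuple of vectors
\emph{generic} if its coordinates are algebraically independent over $\Q$.
Two generic tuples of the same length are conjugate under an automorphism
of $\C$. Hence the ranks and dimensions attached to a generic tuple below
depend only on its length.

\section{Tangent spaces and defective steps}
Throughout this section we fix one of the groups $G_k$ and denote its Lie
algebra by $\frq$. We keep the symbols $g(x)$, $\xi(x)$ and $\psi_\alpha$ for
their images in $G_k$ and $\frq$.

\subsection{The effect of one step}
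Let $X_n\subset G_k$ be the closure of the image of the map
$\by=(y_1,\ldots,y_n)\mapsto z=g(y_1)\cdots g(y_n)$, and put
\[c_n=\dim G_k-\dim X_n,\qquad r_n=c_n-c_{n+1}.\]
Let $T(\by)\subset\frq$ be the image of the differential of this map at
$\by$, translated on the left by $z^{-1}$. For generic $\by$ it has
codimension $c_n$. The Leibniz rule gives
\begin{gather}
T(y_0,\by)\supset T(\by),\label{eq:left}\\
\Ad\bigl(g(x)\bigr)T(\by,x)=T(\by)+\xi(x)V.\label{eq:right}
\end{gather}
By \eqref{eq:right}, $r_n$ is the dimension of the image of $\xi(x)V$ in
$\frq/T(\by)$ for generic $(\by,x)$. Therefore \eqref{eq:left} implies
\[d\geq r_0\geq r_1\geq r_2\geq\cdots\geq0.\]

\begin{lem}\label{lem:radial}
If $c_n>0$ and $\by\in V^n$ is generic, then $\xi(x)x\notin T(\by)$ for some
$x\in V$. In particular, $r_n\geq1$.
\end{lem}
\begin{proof}
Otherwise $T(\by)$ contains all the coefficients $\psi_\alpha$ of $\xi(x)x$,
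for one and hence for every generic $\by$. The left invariant vector fields
$\psi_\alpha$ are then tangent to $X_n$ on a dense subset, so they preserve
the ideal of $X_n$. Their brackets do the same. Since the $\psi_\alpha$
generate $\frq$, we get $X_n=G_k$.
\end{proof}

\subsection{Spaces of $1$-forms}
Let $\Omega$ be the finite-dimensional space of $1$-forms on $V$ with
polynomial coefficients of degree less than $h$. For a $\C$-subspace
$J\subset\Omega$, we write $\langle J\rangle$ for its span over the function
field $\C(V)$, and $\rk J$ for the dimension of this span. Equivalently,
$\rk J$ is the largest dimension of the image of $J$ under evaluation at a
point of $V$. Thus $\rk J\leq\nu$ is a closed condition on each Grassmannian
of $\Omega$.

The next lemma attaches to a large space of forms a span which is insensitive
to a few linear conditions. It is modelled on the construction of the
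Harder--Narasimhan filtration.

\begin{lem}\label{lem:span}
Let $I\subset\Omega$ have rank $r\geq1$ and dimension at least $r^2(r+1)$.
Among the subspaces $J\subset I$ which maximize
\[\sigma(J)=\dim J+(r+1)(r-\rk J)^2,\]
choose one, $J_0$, of largest rank. Put $\nu=\rk J_0$ and $f=\dim J_0$.
Then $\nu\geq1$, and every $J\subset I$ with $\dim J\geq f-r$ and
$\rk J\leq\nu$ satisfies $\langle J\rangle=\langle J_0\rangle$.
\end{lem}
\begin{proof}
We have $\nu\geq1$ because $\sigma(I)\geq\sigma(0)$. If $\rk J<\nu$, then
\[\sigma(J)\geq f-r+(r+1)(r-\nu+1)^2>\sigma(J_0),\]
which is impossible. So $\rk J=\nu$ and $\sigma(J)\geq\sigma(J_0)-r$.
Write $\rk(J+J_0)=\nu+a$. Then $\rk(J\cap J_0)\leq\nu-a$, and hence
\begin{align*}
2\sigma(J_0)&\geq\sigma(J+J_0)+\sigma(J\cap J_0)\\
&\geq\sigma(J)+\sigma(J_0)+2(r+1)a^2\\
&\geq2\sigma(J_0)-r+2(r+1)a^2.
\end{align*}
This forces $a=0$.
\end{proof}

In particular, $\nu$, $f$ and $\langle J_0\rangle$ are determined by $I$.

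\subsection{Defective steps}
Let $\frk\subset\frq$ be the linear span of all $\xi(x)u$ with $x,u\in V$.
It contains every $\psi_\alpha$. For generic $\by\in V^n$, put
\[b_n=\dim\bigl(T(\by)+\frk\bigr)/T(\by).\]
Note that $b_n=0$ if $r_n=0$.

\begin{prop}\label{prop:key}
If $0<r_n<d$, then $b_n<r_n^2(r_n+1)$.
\end{prop}
\begin{proof}
Define $\omega\colon\frq^*\to\Omega$ by $\omega(\ell)_x(u)=\ell(\xi(x)u)$.
For a tuple $\by$, let $E(\by)\subset\frq^*$ be the annihilator of $T(\by)$,
and let $I(\by)=\omega(E(\by))$. If $\by\in V^n$ is generic, $I(\by)$ has
dimension $b_n$ and rank $r=r_n$.

Suppose that $b_n\geq r^2(r+1)$. Lemma \ref{lem:span} attaches to $I(\by)$
integers $\nu$ and $f$, which are the same for all generic $\by$, and a span
$\cS(\by)$ of dimension $\nu$. We claim that $\cS(\by)$ does not depend on the
generic tuple $\by$ either.

We prove by induction on $p=0,\ldots,n$ that $\cS(\by)=\cS(\by')$ for generic
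$\by,\by'$ which differ only in their first $p$ entries. This is clear for
$p=0$. Assume it for some $p<n$, and let $\by,\by'$ differ only in their first
$p+1$ entries. Choose $w\in V$ such that $(\by,w)$ and $(\by',w)$ are generic,
and put
\[\by_i=(y_2,\ldots,y_n,w/i),\qquad\by'_i=(y'_2,\ldots,y'_n,w/i)
\qquad(i\geq1).\]
Choose subspaces $J_i\subset I(\by_i)$ and $J'_i\subset I(\by'_i)$ of
dimension $f$ and rank $\nu$. They span $\cS(\by_i)$ and $\cS(\by'_i)$, which
are equal by the induction hypothesis. So $\rk(J_i+J'_i)=\nu$.
Since Grassmannians are compact, we may pass to a subsequence along which
\[J_i\to J,\qquad J'_i\to J',\qquad I(\by_i)\to I_\infty,\qquad
E(\by,w/i)\to E_\infty.\]
The relevant minors still vanish in the limit, so
\begin{equation}\label{eq:limit rank}
\rk(J+J')\leq\nu.
\end{equation}

As $g(w/i)\to1$, formula \eqref{eq:right} shows that
$E_\infty\subset E(\by)$, and the codimension is $c_n-c_{n+1}=r$.
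Hence $\omega(E_\infty)$ is a subspace of $I(\by)$ of dimension at least
$b_n-r$. On the other hand, \eqref{eq:left} gives
$E(\by,w/i)\subset E(\by_i)$, so $\omega(E_\infty)\subset I_\infty$.
The space $I_\infty$ has dimension $b_n$ and contains $J$. It follows that
\[\dim\bigl(J\cap I(\by)\bigr)\geq f-r.\]
By Lemma \ref{lem:span}, $J\cap I(\by)$ spans $\cS(\by)$. Thus
$\cS(\by)\subset\langle J\rangle$. Passing to a further subsequence, we get
$\cS(\by')\subset\langle J'\rangle$ in the same way. Now
\eqref{eq:limit rank} yields $\cS(\by)=\cS(\by')$, and the claim is proved.
Denote the common span by $\cS$.

For $\gamma\in\GL_d(\Q)$, the tuple $\gamma\by$ is again generic, and
$\gamma^*I(\gamma\by)=I(\by)$. Hence $\Omega\cap\cS$ is stable under
$\GL_d(\Q)$, and by Zariski density under $\GL(V)$. Since $\GL(V)$ is
transitive on $V\setminus\{0\}$, the common kernel of the forms in
$\Omega\cap\cS$ has dimension $d-\nu$ at every $x\neq0$. This kernel is
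preserved by the stabilizer of $x$, whose only invariant subspaces are $0$,
$\C x$ and $V$. As $1\leq\nu\leq r<d$, the kernel is $\C x$ and
$\nu=r=d-1$. Therefore $I(\by)\subset\cS$, and every $\ell\in E(\by)$
annihilates $\xi(x)x$ for all $x$. This contradicts Lemma \ref{lem:radial}.
\end{proof}

\subsection{From generators to ideals}
Proposition \ref{prop:key} controls the generators $\psi_\alpha$ modulo the
tangent space. To control the ideals $\frn_j$, we conjugate the generators
along a further stretch of the time series.

\begin{lem}\label{lem:basis}
Let $x_1,x_2,\ldots$ be generic and $z_i=g(x_1)\cdots g(x_i)$. Then
$z_0,\ldots,z_{M_p-1}$ form a basis of $\cA_p$.
\end{lem}
\begin{proof}
Let $i$ be minimal such that $z_{i+1}$ lies in the span $W$ of
$z_0,\ldots,z_i$. Applying this relation to shifts of the generic sequence,
we see that each $z_t$ with $t>i$ lies in the span of its $i+1$ predecessors.
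So $z_{i+p}\in W$. Since $W$ depends only on $x_1,\ldots,x_i$, the space
$z_i^{-1}W$ contains all coefficients of the polynomial
$g(x_{i+1})\cdots g(x_{i+p})$ in the variables $x_{i+1},\ldots,x_{i+p}$.
These include all words of weight at most $p$. Hence $W=\cA_p$.
\end{proof}

When several quotients occur, we write $c_n^{(j)}$ and $r_n^{(j)}$ for the
numbers $c_n$ and $r_n$ attached to $G_j$.

\begin{prop}\label{prop:ideal}
If $j<k$ and $r_n^{(k)}<d$, then
\[c_n^{(k)}\leq c_n^{(j)}+d^3M_{h-j}.\]
\end{prop}
\begin{proof}
We work in $G_k$. Put $M=M_{h-j}$, let $(\by,x_1,\ldots,x_M)$ be generic with
$\by\in V^n$, and define $z_i$ as in Lemma \ref{lem:basis}. By
\eqref{eq:right}, the spaces
\[W_i=\Ad(z_i)\,T(\by,x_1,\ldots,x_i)\]
increase with $i$, and $\dim W_{i+1}/W_i=r_{n+i}$. Moreover,
$\Ad(z_i)\frk$ has dimension $b_{n+i}$ modulo $W_i$.

Let $\frn$ be the image of $\frn_j$ in $\frq$. The algebra $\cA$ acts on
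$\frq$ through the adjoint action of its Lie generators, and $z_i$ acts as
$\Ad(z_i)$. Words of weight greater than $h-j$ annihilate the $\psi_\alpha$
with $|\alpha|\geq j$. Thus Lemma \ref{lem:basis} gives
\[\frn\subset\sum_{i=0}^{M-1}\Ad(z_i)\frk.\]
Since $r_{n+i}\leq d-1$, Proposition \ref{prop:key} gives
$b_{n+i}\leq d(d-1)^2$. Therefore
\[\dim(W_0+\frn)/W_0\leq\sum_{i=0}^{M-1}(r_{n+i}+b_{n+i})\leq d^3M.\]
Finally, $W_0$ has codimension $c_n^{(k)}$ in $\frq$, and $W_0+\frn$ has
codimension $c_n^{(j)}$.
\end{proof}

\section{Dimension formula and Chen--Chow theorem}
We now climb the tower of groups $G_j$. For $d\geq2$, the number of
generators of weight $j$ tends to infinity with $j$. This makes each floor of
the tower, from a suitable point on, larger than the error in
Proposition \ref{prop:ideal}.

\subsection{Counting words}

\begin{lem}\label{lem:count}
Let $d\geq2$, and let $h$ be sufficiently large in terms of $d$. Then there
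is an integer $j_0$ with $2\leq j_0\leq h$ such that
\begin{align}
\lambda_{j_0+1}-\lambda_{j_0}&\geq 2d\lambda_{j_0},\label{eq:start}\\
\lambda_{j+1}-\lambda_j&>2d^4M_{h-j+1}\qquad(j_0\leq j\leq h).\label{eq:floor}
\end{align}
\end{lem}
\begin{proof}
All implied constants in this proof depend only on $d$. There are
$s_j=\binom{j+d-1}{j}$ letters of weight $j$. Put
\[\theta=1-2^{-1/d},\qquad \pi_j=s_j\theta^j,\qquad
\tau_j=\sum_{i\geq j}\pi_i.\]
Then $\tau_1=1$, so we may draw letters independently, giving $\alpha$ the
probability $\theta^{|\alpha|}$. Distinct words of weight $p$ are mutually
exclusive as prefixes of the resulting sequence. Hence there are at most
$\theta^{-p}$ of them, and
\begin{equation}\label{eq:M}
M_p\leq2\theta^{-p}.
\end{equation}
From $s_{j+i}\leq s_js_i$ we get $\tau_j\leq2\pi_j$. Thus
$\kappa=\sum_{i\geq0}(d\theta)^{-i}\tau_{i+1}$ is finite.

Fix $j$ with $2\leq j\leq h$, and let $m_p$ be the number of words of weight
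$p$ whose letters all have weight less than $j$. Appending letters of weight
one shows that
\begin{equation}\label{eq:append}
m_{p-i}\leq d^{-i}m_p.
\end{equation}
If the longest prefix of weight at most $p$ of a longer word has weight
$p-i$, then the next letter has weight greater than $i$. Apply this first to
a random sequence whose first $p+1$ letters have weight less than $j$, and
then to the words counted by $m_{p+q}$ with $q\geq1$. We obtain
\begin{gather}
(1-\tau_j)^{p+1}\leq\sum_{i=0}^pm_{p-i}\theta^{p-i}\tau_{i+1}
\leq\kappa\theta^pm_p,\label{eq:lower}\\
m_{p+q}\leq\sum_{i=0}^pm_{p-i}\theta^{-q-i}\tau_{i+1}
\leq\kappa\theta^{-q}m_p.\label{eq:upper}
\end{gather}

The weight $p$ part of $\frg/\frn_j$ has a basis indexed by the Lyndon words
among those counted by $m_p$. The rotations of such a word are distinct, and
the weights of their first letters add up to $p$. Using \eqref{eq:append}
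twice, we find
\begin{equation}\label{eq:necklace}
\lambda_j\leq\sum_{p=1}^h\frac1p\sum_{a=1}^pa\,s_am_{p-a}
\ll\sum_{p=1}^h\frac{m_p}{p}\ll\frac{m_h}{h}.
\end{equation}
On the other hand, the elements
$\ad(\psi_{\beta_1})\cdots\ad(\psi_{\beta_n})\psi_\alpha$ of weight $h$ with
$|\beta_1|,\ldots,|\beta_n|<j$ and $|\alpha|=j$ are linearly independent in
$\frn_j/\frn_{j+1}$, as one sees from their terms ending in $\psi_\alpha$.
Hence $\lambda_{j+1}-\lambda_j\geq s_jm_{h-j}$. Combining this with
\eqref{eq:upper} and \eqref{eq:necklace}, and with \eqref{eq:M} and
\eqref{eq:lower}, we get a constant $\varepsilon=\varepsilon(d)>0$ such that
\begin{align}
\lambda_{j+1}-\lambda_j&\geq\varepsilon\,h\pi_j\,\lambda_j,\label{eq:I}\\
\lambda_{j+1}-\lambda_j&\geq\varepsilon\,s_j(1-\tau_j)^hM_{h-j+1}.\label{eq:II}
\end{align}

Let $j_0$ be the largest integer with $\varepsilon h\pi_{j_0}\geq2d$. For
large $h$ it exists and is at most $h$, and it tends to infinity with $h$.
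Then \eqref{eq:I} gives \eqref{eq:start}. By maximality, for $j\geq j_0$,
\[h\tau_j\leq2h\pi_{j_0}\leq2\theta^{-1}h\pi_{j_0+1}\ll1.\]
So $(1-\tau_j)^h\gg1$ for large $h$. Since $s_j>j_0$ and $j_0\to\infty$,
inequality \eqref{eq:II} gives \eqref{eq:floor}.
\end{proof}

\subsection{Dimension formula}
Let $n_j$ be the least $n$ with $r_n^{(j)}<d$, and put
\[\delta_j=c^{(j)}_{n_j}=\lambda_j-n_jd.\]
After $n_j$ steps, the codimension in $G_j$ drops by at least one at each step
until it vanishes (Lemma \ref{lem:radial}). Consequently, for every $n$,
\begin{equation}\label{eq:codim}
c_n^{(j)}\leq\max\bigl(0,\ \lambda_j-nd+(d-1)\delta_j\bigr).
\end{equation}

\begin{lem}\label{lem:step}
Suppose that
\begin{equation}\label{eq:hyp}
\lambda_{j+1}-\lambda_j>d^3M_{h-j}+(d-1)\delta_j.
\end{equation}
Then $c^{(j)}_{n_{j+1}}=0$ and $\delta_{j+1}\leq d^3M_{h-j}$.
\end{lem}
\begin{proof}
Put $n=n_{j+1}$. Proposition \ref{prop:ideal} gives
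\[\lambda_{j+1}-nd=\delta_{j+1}\leq c_n^{(j)}+d^3M_{h-j}.\]
If $c_n^{(j)}$ were positive, substituting \eqref{eq:codim} would contradict
\eqref{eq:hyp}. So $c_n^{(j)}=0$, and the bound on $\delta_{j+1}$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
For $d=1$, the theorem is Lemma \ref{lem:radial}. Let $d\geq2$, and choose
$h_0(d)$ so that Lemma \ref{lem:count} applies to every $h\geq h_0(d)$.

We first show that \eqref{eq:hyp} holds for $j_0\leq j\leq h$. For $j=j_0$,
this follows by averaging \eqref{eq:start} and \eqref{eq:floor}, since
$\delta_{j_0}\leq\lambda_{j_0}$. If it holds for $j-1$, then
$\delta_j\leq d^3M_{h-j+1}$ by Lemma \ref{lem:step}. The right-hand side of
\eqref{eq:hyp} is then at most $d^4M_{h-j+1}$, and \eqref{eq:floor} applies.

Now work in $G=G_{h+1}$ and put $n^*=n_{h+1}$. By definition,
$\dim\cV_N=Nd$ for $N\leq n^*$, and $r_n<d$ for $n\geq n^*$.
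Lemma \ref{lem:step} with $j=h$ shows that $c_n^{(h)}=0$ for $n\geq n^*$,
that is, $\frg=T(\by)+\frn_h$ for generic $\by\in V^n$. But $\frn_h$ is just
the linear span of the $\psi_\alpha$ of weight $h$, so it lies in $\frk$.
Hence $c_n=b_n$, and Proposition \ref{prop:key} yields
\begin{equation}\label{eq:final}
c_n<r_n^2(r_n+1)\leq d(d-1)^2\qquad\text{if $n\geq n^*$ and $c_n>0$.}
\end{equation}

If $d=2$, this says that $c_{n^*}\leq1$, so $c_{n^*+1}=0$. This proves (2).

In general, $n^*=(\lambda-c_{n^*})/d$ satisfies
\[\lambda/d-(d-1)^2<n^*\leq\lambda/d,\]
which gives \eqref{eq:dim} for $N\leq\lambda/d-2d^2$. For the other range, let
$1\leq r<d$ and consider the indices $n\geq n^*$ with $c_n>0$ and
\[(r-1)^2r\leq c_n<r^2(r+1).\]
For such $n$, \eqref{eq:final} forces $r_n\geq r$. The interval has length
$r(3r-1)$, so there are at most $3r-1$ such indices. Summing over $r$, we see
that fewer than $2d^2$ indices $n\geq n^*$ have $c_n>0$. Thus $\cV_N=G$ for
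$N\geq\lambda/d+2d^2$, and (3) is proved.
\end{proof}

\subsection{Chen--Chow theorem}

\begin{proof}[Proof of Theorem \ref{thm:Chow}]
Suppose that $\cV_N=G$. By Chevalley's theorem, $\Sig(V^N)$ contains a dense
open subset $U$ of $G$. For any $a\in G$, the dense open sets $U$ and
$aU^{-1}$ meet, so $a\in UU\subset\Sig(V^{2N})$.

By Lemma \ref{lem:radial}, we may always take $N=\lambda$. For large $h$,
Theorem \ref{thm:dim} allows $N=\lceil\lambda/d\rceil+2d^2$.
\end{proof}

\begin{rem}
Theorem \ref{thm:dim} also tells us when a signature determines the time
series. Let $d\geq2$ and $h\geq h_0(d)$. A general series of length
$N\leq\lambda/d-2d^2$ shares its signature with only finitely many series of
that length. This fails for every $N>\lambda/d$.
\end{rem}

\section{Application to real time series}
Although real time series do not reach all of $G(\R)$ when $h\geq2$, they do
so up to one division.

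\begin{prop}\label{prop:real}
If $\cV_N=G$, then the signatures of real time series of length $N$ fill a set
with non-empty interior in $G(\R)$. Moreover, every element of $G(\R)$ equals
$\Sig(\bx)\Sig(\by)^{-1}$ for some real $\bx,\by$ of length $N$.
\end{prop}
\begin{proof}
Real points are Zariski dense in $V^N$, so the differential of $\Sig$ is
surjective at some real point. This gives the first assertion. The set of all
$\Sig(\bx)\Sig(\by)^{-1}$ therefore contains a neighbourhood of $1$. It is
stable under the non-zero real scalars in $\GL(V)$, and these move any element
of $G(\R)$ into that neighbourhood.
\end{proof}

The division can be avoided if we use the midpoint sums
\[\Sigma^{1/2}_{\alpha_1,\ldots,\alpha_n}(\bx)
=\sum_{1\leq i_1\leq\cdots\leq i_n\leq N}
2^{-\#\{a\,\mid\,i_a=i_{a+1}\}}\,x_{i_1}^{\alpha_1}\cdots x_{i_n}^{\alpha_n}\]
with all $|\alpha_a|$ odd. For $d=1$, these correspond to the odd-index
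subalgebra at $t=\frac12$ in Yamamoto's interpolation of the quasi-shuffle
product \cite{Y}. Each midpoint sum is a linear combination of iterated sums
of the same weight, so it defines a function on $G$ if that weight is at
most $h$.

\begin{cor}
Suppose that $\cV_N=G$. For every $a\in G(\R)$ there is a real time series of
length $2N$ on which all midpoint sums of weight at most $h$ with odd
$|\alpha_1|,\ldots,|\alpha_n|$ take the same values as on $a$.
\end{cor}
\begin{proof}
Put $P(x)=\frac12\sum_{|\alpha|\text{ odd}}x^\alpha e_\alpha$, and let $\Phi$
be the graded endomorphism of $\cA$ defined by
\[\Phi\bigl(g(x)\bigr)=\bigl(1+P(x)\bigr)\bigl(1-P(x)\bigr)^{-1}.\]
The sums in question are the coefficients of $\Phi(\Sig(\bx))$. Since $P$ is
odd, we have $\Phi(g(-x))=\Phi(g(x))^{-1}$. Write
$a=\Sig(\bx)\Sig(\by)^{-1}$ by Proposition \ref{prop:real}. Then the signature
of $(x_1,\ldots,x_N,-y_N,\ldots,-y_1)$ has the same image under $\Phi$ as $a$.
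\end{proof}

\begin{thebibliography}{TBC}
\bibitem[A]{A} B.~\AA dlandsvik, Joins and higher secant varieties,
Math. Scand. 61 (1987), 213--222.
\bibitem[AFS]{AFS} C.~Am\'endola, P.~Friz and B.~Sturmfels, Varieties of
signature tensors, Forum Math. Sigma 7 (2019), e10.
\bibitem[BP]{BP} C.~Bellingeri and R.~Penaguiao, Discrete signature
varieties, arXiv:2303.13377.
\bibitem[B]{B} A.~Borel, Linear algebraic groups, 2nd ed., Springer, 1991.
\bibitem[DET]{DET} J.~Diehl, K.~Ebrahimi-Fard and N.~Tapia, Time-warping
invariants of multidimensional time series, Acta Appl. Math. 170 (2020),
265--290.
\bibitem[FV]{FV} P.~Friz and N.~Victoir, Multidimensional stochastic
processes as rough paths, Cambridge University Press, 2010.
\bibitem[H]{H} M.~E.~Hoffman, Quasi-shuffle products, J. Algebraic Combin. 11
(2000), 49--68.
\bibitem[LN]{LN} M.~Larsen and D.~Q.~N.~Nguyen, Waring's problem for
unipotent algebraic groups, Ann. Inst. Fourier 69 (2019).
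\bibitem[R]{R} C.~Reutenauer, Free Lie algebras, Oxford University Press,
1993.
\bibitem[TBC]{TBC} A.~Taveira Blomenhofer and A.~Casarotti, Nondefectivity of
invariant secant varieties, preprint, 2023.
\bibitem[Y]{Y} S.~Yamamoto, Interpolation of multiple zeta and zeta-star
values, J. Algebra 385 (2013), 102--114.
\end{thebibliography}

\end{document}
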